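\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\LipRad}{\mathrm{LipRad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\Aring}{\mathring{A}}
\newcommand{\Abring}{\mathring{\bar{A}}}
\newcommand{\Abar}{\bar{A}}
\newcommand{\Hbar}{\bar{H}}
\newcommand{\Ybar}{\overline{Y}}

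\title{Willmore surfaces in $\HH^3$ with small weighted energy:\\
a direct proof of boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexakis and Mazzeo proved that if a complete Willmore surface in $\HH^3$ has small weighted energy near a point
at infinity, then the Lipschitz radius of its boundary curve is bounded below there. We give a short proof of this
theorem, which follows the mean curvature sphere along segments and geodesics and uses no analysis beyond textbook
interior elliptic estimates. The proof works for all weight exponents $p>1/2$, rather than $p>1$. It also yields the
$\calC^1$ regularity of limits and the description of bubbling in regions of small energy.
\end{abstract}

\section{Introduction}

The renormalized area of a complete minimal surface $Y\subset\HH^3$ differs from $-\frac12\int_Y|\Aring|^2\,d\mu$ by a
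topological term \cite{AM1}; here $\Aring$ is the trace-free second fundamental form. This led Alexakis and Mazzeo
\cite{AM2} to ask how well such an integral controls the curve $\gamma=\del_\infty Y$, for minimal and more generally
for Willmore surfaces. They introduced the weighted energy
\[
\calE_p(Y)=\int_Y|\Aring|^2f^{2p}\,d\mu ,
\]
where $f$ is essentially the distance to a finite subset of $Y$. Their main theorem says that, for $p>1$, local
smallness of $\calE_p$ gives uniform $\calC^1$ control of $\gamma$. Some weight is needed: by later work of Bishop
\cite{Bi}, the Jordan curves which bound minimal surfaces of finite total curvature are the Weil--Petersson curves,
and these need not be $\calC^1$.

The proof in \cite{AM2}, the only one we know of, is by blow-up and contradiction. The surfaces are reflected,
extended, mollified, grafted into spheres and balanced by M\"obius transformations, so that the results of
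M\"uller--\v{S}ver\'ak \cite{MS} and De Lellis--M\"uller \cite{DLM} provide isothermal coordinates with a controlled
conformal factor. The change of slope between the boundary and the interior is then a sum of two line integrals. One
is estimated through a Bochner formula, the other through a flux identity.

We keep the guiding idea of \cite{AM2}, that the weight makes a line integral out to infinity converge, but we
integrate a different quantity. Let $\nu$ and $\Hbar$ be the Euclidean unit normal and mean curvature. For a fixed
$X\in\RR^3$, consider the vector
\[
\Phi_X(W)=\nu(W)+\Hbar(W)\,(W-X),\qquad W\in Y.
\]
It is constant on a round sphere, and in general its derivative involves only the trace-free curvature and
$\nabla\Hbar$. Both are controlled pointwise by the energy. Since $\Phi_X(X)=\nu(X)$, one integration compares
the normal at $X$ with the mean curvature sphere at a point higher up. No special coordinates are needed, and there
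is no second line integral.

Several ingredients have earlier sources. The vector $\Phi_X$ consists of three components of the conformal Gauss map
\cite{Br}, which \cite{AM2} uses for a different purpose. The interior estimate in \S2 is a variant of those of
Kuwert--Sch\"atzle \cite[Theorem 2.9]{KS} and Bernard--Laurain--Marque \cite{BLM}; the latter paper also exploits the
fact that the conformal Gauss map is almost constant. We prove the version we need by the point selection argument of
Choi--Schoen \cite{CS}. The convexity used in \S4.2 is familiar from the theory of surfaces with small principal
curvatures in $\HH^3$, see \cite{Ep}, and the first variation bounds in \S3.2 are in the manner of Simon \cite{Si}.
No result of \cite{AM2} is used.

\medskip

{\bf Outline:} The interior estimate is proved in \S2. In \S3 we state a proposition about graphs over a triangle and
deduce the main theorem from it. The proposition is proved in \S4. Section 5, which is not needed for the main
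theorem, applies the same estimate to sequences of surfaces.

\subsection{Notation and terminology}

We use the model $\HH^3=\{(x,y,z):x>0\}$, and write $V^x$ for the $x$-component of a vector $V$. Throughout, $Y$ is a
smooth, connected, properly embedded Willmore surface in $\HH^3$. Its closure $\Ybar$ in $\{x\ge0\}$ is assumed to be
a $\calC^1$ embedded surface with nonempty boundary $\gamma=\Ybar\cap\{x=0\}$, meeting $\{x=0\}$ orthogonally. Thus
$Y$ is noncompact, and complete in the induced hyperbolic metric. We write $\dist$ for the intrinsic distance of that
metric and $ds$ for hyperbolic arclength.

The hyperbolic second fundamental form, mean curvature and area element are $A$, $H$ and $d\mu$. Their Euclidean
counterparts carry a bar, and norms and derivatives of barred quantities are Euclidean. Mean curvature is the average
of the principal curvatures, and $d\nu=-\Abar$. Then
\begin{equation}\label{conf}
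H=\nu^x+x\Hbar,\qquad |\Aring|=x|\Abring|,\qquad |\Aring|^2\,d\mu=|\Abring|^2\,d\bar\mu .
\end{equation}
The Codazzi and Willmore equations read
\begin{equation}\label{eqs}
\Div\Abring=d\Hbar,\qquad \Delta\Hbar+|\Abring|^2\Hbar=0,
\end{equation}
and the Euclidean Gauss curvature is $\bar K=\Hbar^2-\frac12|\Abring|^2$.

\subsection{Results}

The following definitions are those of \cite{AM2}. As there, the number $N$ of poles is fixed once and for all.

\begin{definition}
Given a set $\calO\subset Y$ of $N$ points, the poles, let $f=\dist(\cdot,\calO)+5$. For $P\in\gamma$, let
$B(P,R)=\{|X-P|<R,\ x\ge0\}$. Let $Y'_{B(P,R)}$ be the component of $\Ybar\cap B(P,R)$ containing $P$, and let
$\gamma'_{B(P,R)}$ be the intersection of its closure with $\{x=0\}$. Set
\[
\calE_p^{B(P,R)}(Y)=\int_{Y'_{B(P,R)}}|\Aring|^2f^{2p}\,d\mu .
\]
\end{definition}

\begin{definition}
For $Q\in\gamma$, the Lipschitz radius $\LipRad^\zeta_\gamma(Q)$ is the largest $M$ such that an arc of $\gamma$
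through $Q$ is a graph over the interval $(-M,M)$ of the tangent line at $Q$, with all difference quotients less than
$\zeta$ in absolute value.
\end{definition}

\begin{theorem}\label{main}
Let $p>1/2$. There is a constant $c=c(N,p)>0$ with the following property. Let $0<\zeta\le1/4$ and $P\in\gamma$, and
suppose that $\calE_p^{B(P,R)}(Y)\le c\,\zeta^2$. Assume that either
\begin{enumerate}
\item[a)] $\Ybar$ is compact and $\calC^2$, the length of $\gamma$ is $100\pi$, and $R\le1$; or
\item[b)] $\gamma'_{B(P,R)}$ meets the sphere $\{|X-P|=R\}$.
\end{enumerate}
Then for every $Q\in\gamma'_{B(P,R)}$,
\[
\LipRad^\zeta_\gamma(Q)\ge\zeta\cdot\frac{R-|PQ|}{10}.
\]
Moreover, $\Ybar$ contains a graph through $Q$, with gradient less than $\zeta$, over the half-disc of this radius
centered at $Q$ in the vertical half-plane tangent to $\gamma$ at $Q$.
\end{theorem}

Case a) contains \cite[Theorem 1.1]{AM2} and case b) contains \cite[Theorem 1.2]{AM2}. Those results are stated for
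$p>1$, under a standing bound on the total curvature of $Y$, which is not needed here. The last assertion is the
counterpart of \cite[Corollary 1.1]{AM2}. The half-disc there has radius $R/2$, but a totally geodesic hemisphere
shows that the radius must shrink with $\zeta$.

In \S5 we show that, in regions of small energy, limits of such surfaces are $\calC^1$ up to the boundary, and that
$\calC^1$ convergence can fail only by bubbling near a pole. These are local forms of
\cite[Theorems 1.4 and 1.5]{AM2}. We do not revisit the global compactness statement or the examples of that paper.

\section{Some interior lemmas}

In this section $\Sigma\subset\RR^3$ is a smooth Willmore surface without boundary, $D_r(X)$ is the closed intrinsic
ball of the induced Euclidean metric, and all constants are absolute. We first treat surfaces of bounded curvature.
We then show that the curvature bound is automatic unless $\Sigma$ closes up.

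\begin{lemma}\label{linear}
If $D_1(X)$ is compact and $|\Abar|\le2$ on it, then
\[
|\Abring|(X)+|\nabla\Hbar|(X)\le C\|\Abring\|_{L^2(D_1(X))}.
\]
\end{lemma}

\begin{proof}
By the curvature bound, a neighbourhood of $X$ in $D_1(X)$ is the graph of a function $v$ over a disc of fixed radius
in $T_X\Sigma$, with $\|v\|_{\calC^2}\le C$ \cite[Lemma 2.4]{CM}. In these coordinates the metric is uniformly
Lipschitz, and $\Hbar$ and $\Delta\Hbar=-|\Abring|^2\Hbar$ are bounded. Hence $\Hbar$ is bounded in
$\calC^{1,\alpha}$ on a smaller disc \cite[Theorem 8.32]{GT}. Now apply the interior Schauder estimates
\cite[Chapter 6]{GT} alternately to the prescribed mean curvature equation for $v$ and to the equation for $\Hbar$.
This bounds every derivative of $v$ on a disc of fixed radius.

By \eqref{eqs}, the trace-free symmetric tensor $B=\Abring$ solves the linear system
\[
\Div\Div B+\langle\Hbar\Abring,B\rangle=0,\qquad \Curl\Div B=0,
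\]
whose coefficients have just been bounded with all their derivatives. In an orthonormal frame, the principal part of
$\Div\Div B+i\Curl\Div B$ is $(\del_1-i\del_2)^2(B_{11}+iB_{12})$, so the system is uniformly elliptic. The interior
estimate for linear elliptic systems \cite[Chapter 5, \S11]{Ta} bounds the $W^{3,2}$ norm of $B$ on a smaller disc, and
hence its $\calC^1$ norm, by $C\|B\|_{L^2}$. Finally, $d\Hbar=\Div B$.
\end{proof}

\begin{lemma}\label{interior}
There is an $\e_0>0$ such that if $\Sigma$ is connected and noncompact, $D_r(X)$ is compact, and
$\|\Abring\|_{L^2(D_r(X))}\le\e_0$, then
\[
r|\Abar|(X)\le16,\qquad r|\Abring|(X)+r^2|\nabla\Hbar|(X)\le C\|\Abring\|_{L^2(D_r(X))}.
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be $r$ minus the intrinsic distance to $X$. Let $m$ be the maximum of $\varrho|\Abar|$ on $D_r(X)$,
attained at $W$. We claim that $m\le16$.

If not, dilate so that $|\Abar|(W)=1$; this changes neither $m$ nor the $L^2$ norm of $\Abring$. Then
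$\varrho(W)=m>16$. On $D_8(W)$ we have $\varrho\ge m/2$, and so $|\Abar|\le2$. Lemma \ref{linear} gives
$|\Abring|+|\nabla\Hbar|\le C\e_0$ on $D_7(W)$. Since $2\Hbar^2+|\Abring|^2=1$ at $W$, it follows for small $\e_0$ that
$\bar K\ge1/4$ on $D_7(W)$. By Bonnet's theorem, a minimizing geodesic in $D_7(W)$ has length at most $2\pi<7$.
But $\Sigma$ is connected and noncompact while $D_8(W)$ is compact, so some minimizing geodesic starting at $W$ has
length $7$. This contradiction proves the claim.

Thus $r|\Abar|(X)\le16$, and $|\Abar|\le32/r$ on $D_{r/2}(X)$. Dilate by $16/r$ and apply Lemma \ref{linear}.
\end{proof}

\section{The $\e$-regularity theorem: reduction to a graph over a triangle}

We state the key proposition and deduce Theorem \ref{main} from it. From now on $p>1/2$ is fixed, and constants may
depend on $N$ and $p$.

\subsection{Small energy forces the normal to be nearly affine}

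Let $\Delta_\rho=\{(x,y):x\ge0,\ x+|y|\le\rho\}$. This is a triangle with base on $\{x=0\}$ and apex $(\rho,0)$. On a
graph $z=u(x,y)$ we choose $\nu$ with $\nu^z>0$. If $t=|\nu-\del_z|$, then $\nu^z=1-t^2/2$ and
$|\nabla u|\le t/\nu^z$. Hence
\begin{equation}\label{slope}
|\nabla u|\le1.1\,|\nu-\del_z|\qquad\text{whenever }|\nu-\del_z|\le2/5 .
\end{equation}

\begin{proposition}\label{key}
There are constants $\e_1,C_1>0$ with the following property. Suppose that $\gamma$ is tangent to the $y$-axis at the
origin, that $Y\not\subset B(0,9/10)$, and that $\eta^2:=\calE_p^{B(0,1)}(Y)\le\e_1$. Then $\Ybar$ contains the graph
of a function $u\in\calC^1(\Delta_{1/20})$ with $u(0,0)=0$ and $|\nabla u|\le1/2$. Furthermore, there is a number
$\kappa$ with $|\kappa|\le5$ such that, at every point $X$ of this graph,
\begin{equation}\label{affine}
|\nu(X)-\del_z+\kappa X|\le C_1\eta .
\end{equation}
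\end{proposition}

The left side of \eqref{affine} vanishes on a sphere of curvature $\kappa$ tangent to $\{z=0\}$ at the origin. The
hypothesis $Y\not\subset B(0,9/10)$ rules out small hemispheres.

\subsection{Proposition \ref{key} implies Theorem \ref{main}}

Choose $c\le\min\{1,\ \e_1,\ (10C_1)^{-2}\}$. Let $Q\in\gamma'_{B(P,R)}$ and $d=R-|PQ|$; we may assume $d>0$. Then
$Y'_{B(Q,d)}\subset Y'_{B(P,R)}$, so $\calE_p^{B(Q,d)}(Y)\le c\,\zeta^2$.

We first check that $Y\not\subset B(Q,9d/10)$. In case b) this is clear, since $\Ybar$ has a point at distance at
least $d$ from $Q$. In case a), suppose the contrary. Then $Y'_{B(P,R)}=\Ybar$, so
$\int_Y|\Abring|^2\,d\bar\mu\le1$. The curve $\gamma$ is horizontal and its conormal is vertical, so it is a geodesic
of $\Ybar$ for the Euclidean metric. By Gauss--Bonnet,
\[
\calW:=\int_Y\Hbar^2\,d\bar\mu=2\pi\chi(\Ybar)+\frac12\int_Y|\Abring|^2\,d\bar\mu\le2\pi+\frac12 .
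\]
Let $S$ be the Euclidean area of $Y$, and apply the first variation formula
\[
\int_Y\Div_YV\,d\bar\mu=-2\int_Y\Hbar\langle V,\nu\rangle\,d\bar\mu-\int_\gamma V^x .
\]
The field $V=X-Q$ gives $2S\le2d\sqrt{\calW S}$, so $S\le\calW$ because $d\le1$. The field $V=\del_x$ then gives
$|\gamma|\le2\sqrt{\calW S}\le4\pi+1$, which contradicts $|\gamma|=100\pi$.

Now translate, rotate and dilate so that $Q=0$, $d=1$ and $\gamma$ is tangent to the $y$-axis at $0$. These maps are
hyperbolic isometries and preserve the weighted energy, so Proposition \ref{key} applies with $C_1\eta\le\zeta/10$. The
half-disc $\{x^2+y^2\le(\zeta/10)^2,\ x\ge0\}$ lies in $\Delta_{1/20}$, and $|X|\le\sqrt2\,\zeta/10$ on the graph over
it. By \eqref{affine} and \eqref{slope}, on this half-disc
\[
|\nabla u|\le1.1\Big(5\cdot\frac{\sqrt2\,\zeta}{10}+\frac{\zeta}{10}\Big)<\zeta .
\]
Restricting $u$ to $\{x=0\}$ gives $\LipRad^\zeta_\gamma(0)\ge\zeta/10$. \hfill$\Box$

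\section{The key estimates: the mean curvature sphere along curves}

We now prove Proposition \ref{key}. A line integral shows that $\nu$ is nearly affine on any Lipschitz graph over a
triangle. The fact that $Y$ leaves $B(0,9/10)$ bounds the coefficient of this affine function. Together these allow
the triangle to be enlarged until it has the required size.

Assume the hypotheses of the proposition. The constant $\e_1\le\min\{1,\e_0^2\}$ will be decreased finitely many
times. Let $G$ be the path component of $\Ybar\cap\{|X|\le9/10\}$ containing the origin, and define on $Y$
\[
a=x|\Abring|+x^2|\nabla\Hbar| .
\]

\subsection{The line integral}

Let $X\in G\cap Y$ and $r=x(X)/10$. On $D_r(X)$ the height is at least $9r$, so this ball lies within hyperbolic
distance $1/9$ of $X$ and is compact. It is connected and lies in $B(0,1)$, hence in $Y':=Y'_{B(0,1)}$. So Lemma
\ref{interior} applies. Since $f(X)\le2f$ on $D_r(X)$, we obtain
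\begin{equation}\label{pointwise}
a(X)^2f(X)^{2p}\le C\int_{Y'\cap\{\dist(\cdot,X)\le1\}}|\Aring|^2f^{2p}\,d\mu\le C\eta^2 .
\end{equation}
In particular, $a\le C\eta$ on $G\cap Y$.

Call a curve $\sigma$ in $Y$, parametrized by hyperbolic arclength, \emph{almost minimizing} if
$\dist(\sigma(s),\sigma(s'))\ge\frac12|s-s'|$ for all $s,s'$. The next lemma is the only place where the weight is
used in the proof of Theorem \ref{main}.

\begin{lemma}\label{line}
If $\sigma$ is an almost minimizing curve in $G\cap Y$, then for every $L>0$,
\[
\int_\sigma a\,ds\le4NL\sup_\sigma a+C\eta L^{\frac12-p}.
\]
In particular, taking $L=1$, we have $\int_\sigma a\,ds\le C\eta$.
\end{lemma}

\begin{proof}
The part of $\sigma$ within distance $L$ of any given point of $Y$ has length at most $4L$. Using this with $L=1$,
\eqref{pointwise} and Fubini's theorem give $\int_\sigma a^2f^{2p}\,ds\le C\eta^2$. Using it at the poles, we see that
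$\sigma\cap\{f\le L\}$ has length at most $4NL$. Since $2p>1$, it follows that
\[
\int_{\sigma\cap\{f>L\}}f^{-2p}\,ds\le\sum_{k\ge0}4N\,2^{k+1}L\,(2^kL)^{-2p}\le CL^{1-2p}.
\]
Bound $a$ by its supremum where $f\le L$, and apply Cauchy--Schwarz where $f>L$.
\end{proof}

Recall that $\Phi_X(W)=\nu(W)+\Hbar(W)(W-X)$. Since $d\nu=-\Abring-\Hbar\,\mathrm{Id}$, for $V\in T_WY$ we have
\begin{equation}\label{dPhi}
d\Phi_X(V)=-\Abring V+d\Hbar(V)\,(W-X).
\end{equation}
By \eqref{conf}, $H$ is the $x$-component of $\Phi_0$. A curve parametrized by hyperbolic arclength has Euclidean speed
$x$. So along any such curve $W(s)$,
\begin{equation}\label{ode}
\Big|\frac{dH}{ds}\Big|\le a,\qquad
\Big|\frac{d\Phi_X}{ds}\Big|\le a\,\max\Big\{1,\frac{|W-X|}{x(W)}\Big\}.
\end{equation}

\begin{lemma}\label{ascend}
Let $\sigma$ be a curve in $G\cap Y$ from $X$ to $Z$ along which $|dW|\le2\,dx$. Then $\sigma$ is almost minimizing,
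and
\[
|\nu(X)-\nu(Z)-\Hbar(Z)(Z-X)|\le2\int_\sigma a\,ds\le C\eta .
\]
\end{lemma}

\begin{proof}
Along $\sigma$ we have $ds\le2\,d\log x$, while $\log x$ is $1$-Lipschitz with respect to $\dist$. So $\sigma$ is almost
minimizing. Also $|W-X|\le2x(W)$ on $\sigma$. The quantity to be estimated is $|\Phi_X(X)-\Phi_X(Z)|$, so the result
follows from \eqref{ode} and Lemma \ref{line}.
\end{proof}

\subsection{A large tilt would trap the surface}

A totally geodesic plane which is visibly tilted at a low point is a small hemisphere. The next lemma is a stable
version of this observation.

\begin{lemma}\label{tilt}
Let $Z\in G\cap Y$ satisfy $|Z|\le1/10$, $x(Z)\le1/20$ and $|H(Z)|\le10^{-4}$. If $\e_1$ is small enough, then
$|\nu^x(Z)|\le1/5$.
\end{lemma}

\begin{proof}
Since $Y$ is complete and connected, a minimizing geodesic of $Y$, for the hyperbolic metric, joins $Z$ to a point
outside $B(0,9/10)$. Let $\sigma$ be its initial part, up to the first point with $|\sigma|=9/10$. Then $\sigma$ lies in
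$G$, and its Euclidean length is at least $4/5$. By \eqref{ode}, \eqref{pointwise} and Lemma \ref{line}, if $\e_1$ is
small then
\[
|A(\sigma',\sigma')|\le|H|+a\le10^{-4}+C\eta\le10^{-3}\qquad\text{along }\sigma .
\]

On $\HH^3$, the Hessian of $1/x$ is $1/x$ times the metric. The acceleration of $\sigma$ in $\HH^3$ is
$A(\sigma',\sigma')\,x\nu$. Therefore $w(s)=1/x(\sigma(s))$ satisfies
\[
w''=\big(1-A(\sigma',\sigma')\,\nu^x\big)\,w\ge\beta^2w,\qquad\text{where }\beta=\sqrt{1-10^{-3}} .
\]
Let $v$ solve $v''=\beta^2v$ with the same initial data as $w$. Then for $s\ge0$,
\[
w(s)-v(s)=\beta^{-1}\int_0^s\sinh\big(\beta(s-t)\big)\,(w''-\beta^2w)(t)\,dt\ge0 .
\]

Suppose that $|\nu^x(Z)|>1/5$. As $\sigma'(0)$ is orthogonal to $\nu(Z)$, we have
$w'(0)^2\le(1-\nu^x(Z)^2)\,w(0)^2$. Since $w(0)\ge20$,
\[
\lambda^2:=\beta^2w(0)^2-w'(0)^2\ge400\Big(\frac1{25}-10^{-3}\Big)=15.6 .
\]
Hence $v(s)=(\lambda/\beta)\cosh\beta(s-s_0)$ for some $s_0$, with $\lambda>3.94$. The Euclidean length of $\sigma$ is
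then
\[
\int_\sigma\frac{ds}{w}\le\int_{-\infty}^{\infty}\frac{ds}{v}=\frac{\pi}{\lambda}<\frac45 ,
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Call $\rho\in(0,1/20]$ \emph{good} if $\Ybar$ contains the graph of some $u\in\calC^1(\Delta_\rho)$ with $u(0,0)=0$ and
$|\nabla u|\le1$. At each point of such a graph, the projection $(x,y,z)\mapsto(x,y)$ is a local diffeomorphism from
$\Ybar$ to the half-plane $\{x\ge0\}$. As $\Delta_\rho$ is connected, $u$ is therefore unique. All small $\rho$ are
good, because $\Ybar$ is $\calC^1$ and tangent to $\{z=0\}$ at the origin.

\medskip

\noindent{\bf Improving the slope:} Let $\rho$ be good. Let $Z$ be the point of the graph over the apex $(\rho,0)$, and
put $\kappa=\Hbar(Z)$. Every point $X$ of the graph has $|X|\le\sqrt2\rho<1/10$, so the graph lies in $G$.

On a segment running from a point of $\Delta_\rho$ to the apex we have $|dy|\le dx$, so its lift to the graph satisfies
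$|dW|\le2\,dx$. Lemma \ref{ascend} gives
\begin{equation}\label{compare}
\big|\big(\nu(X)+\kappa X\big)-\big(\nu(Z)+\kappa Z\big)\big|\le C\eta
\end{equation}
at all points $X$ of the graph with $x(X)>0$, and by continuity also at those with $x(X)=0$. Taking $X=0$, where
$\nu=\del_z$, we find that $|\nu(Z)+\kappa Z-\del_z|\le C\eta$. This has two consequences. Combined with
\eqref{compare}, it proves \eqref{affine} over $\Delta_\rho$, with $C_1$ independent of $\rho$. Its $x$-component says
that $|H(Z)|\le C\eta$.

For small $\e_1$ we may thus apply Lemma \ref{tilt}, and we get
\[
\rho|\kappa|=|H(Z)-\nu^x(Z)|\le\frac14 .
\]
Now \eqref{affine} gives $|\nu-\del_z|\le\sqrt2/4+C_1\eta\le2/5$ on the graph, if $\e_1$ is small. By \eqref{slope},
$|\nabla u|\le1/2$ on $\Delta_\rho$.

\medskip

\noindent{\bf Enlarging the triangle:} Let $\rho_*$ be the supremum of the good values. By uniqueness and the bound just
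proved, $u$ extends to a $\frac12$-Lipschitz function on $\Delta_{\rho_*}$. Its graph is a compact subset of $\Ybar$,
along which the tangent planes of $\Ybar$ have slope at most $1/2$, by continuity. The projection from $\Ybar$ to the
half-plane is injective on this compact set and is a local diffeomorphism at each of its points. It is therefore a
diffeomorphism on a neighbourhood of the set.

So $u$ extends to a neighbourhood of $\Delta_{\rho_*}$ in the half-plane, as a $\calC^1$ function with $|\nabla u|<1$ and
graph in $\Ybar$. It follows that $\rho_*=1/20$ and that this value is good. The previous step with $\rho=1/20$ gives
$|\nabla u|\le1/2$, the estimate \eqref{affine}, and $|\kappa|\le5$. \hfill$\Box$

\medskip

This completes the proof of Theorem \ref{main}.

\section{Limits and bubbling in regions of small energy}

We finish by applying Lemmas \ref{line} and \ref{ascend} on small triangles. Let $Y_j$ be a sequence of surfaces
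satisfying the hypotheses of Proposition \ref{key}, each with its own $N$ poles. Let $u_j$ be their graph functions on
$\Delta_{1/20}$, and let $I=\{x=0,\ |y|<1/20\}$.

We have $|\nabla u_j|\le1/2$, and $|\nabla^2u_j|\le C/x$ by Lemma \ref{interior}. The first paragraph of the proof of
Lemma \ref{linear} then bounds all higher derivatives in the interior. After passing to a subsequence, $u_j\to u_*$
uniformly on $\Delta_{1/20}$ and smoothly on compact subsets of its interior, where the graph of $u_*$ is Willmore.

\begin{theorem}\label{limits}
The function $u_*$ is $\calC^1$ up to $I$. Suppose that $b_j\to b\in I$ but $\nabla u_j(b_j)\not\to\nabla u_*(b)$. Then,
along a subsequence, there are points $X_j\in Y_j$ tending to $(b,u_*(b))$ and at bounded distance from the poles of
$Y_j$, and isometries $\psi_j$ of $\HH^3$ with $\psi_j(X_j)=(1,0,0)$, such that the surfaces
$\psi_j(\mathrm{Graph}(u_j))$ converge locally smoothly to a complete Willmore surface with $\int|\Aring|^2\,d\mu>0$.
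\end{theorem}

\begin{proof}
Regard $\nu_j,\Hbar_j,a_j$ and their limits $\nu_*,\Hbar_*,a_*$ as functions of $(x,y)$. Fix $b\in I$. For small $t$,
let $T_t=b+\Delta_t$, with apex $q_t$. Apply Lemma \ref{ascend}, and Lemma \ref{line} with $L=(\sup_\sigma a)^{-1/2}$.
For $q\in T_t\cap\{x>0\}$ this gives
\begin{equation}\label{osc}
|\nu_j(q)-\nu_j(q_t)|\le2t\,|\Hbar_j(q_t)|+\omega\Big(\sup_{[q,q_t]}a_j\Big),
\end{equation}
where $\omega(m)=C(m^{1/2}+m^{(2p-1)/4})$. Letting $j\to\infty$, the same inequality holds for $u_*$.

By Fatou's lemma, $\int|\Abring|^2\,d\bar\mu$ is finite on the graph of $u_*$. So Lemma \ref{interior} shows that
$a_*(q)\to0$ as $q\to b$. Hence $\frac{d}{dt}\Hbar_*(q_t)=o(t^{-2})$, and $t\Hbar_*(q_t)\to0$ as $t\to0$. Thus by
\eqref{osc} the oscillation of $\nu_*$ on $T_t\cap\{x>0\}$ tends to zero with $t$. So $\nabla u_*$ has a limit at every
$b\in I$, which proves the first assertion.

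Next let $m(t)=\limsup_j\sup_{T_t\cap\{x>0\}}a_j$. If $b_j\to b$, then \eqref{osc} and the continuity of $\nu_j$ give
\[
\limsup_j|\nu_j(b_j)-\nu_*(q_t)|\le2t\,|\Hbar_*(q_t)|+\omega(m(t)).
\]
If $m(t)\to0$ as $t\to0$, this forces $\nu_j(b_j)\to\nu_*(b)$, contrary to hypothesis. So along a subsequence there
are points $X_j=(x_j,y_j,z_j)$ of the graphs, with $x_j>0$ and $(x_j,y_j)\to b$, at which $a_j\ge\delta$ for some fixed
$\delta>0$. By \eqref{pointwise}, the weight is bounded at these points, so they stay at bounded distance from the
poles.

Put $\psi_j(W)=(W-(0,y_j,z_j))/x_j$. The rescaled graphs satisfy the same bounds $|\nabla u|\le1/2$ and
$|\nabla^2u|\le C/x$, and their domains exhaust the half-plane. A subsequence therefore converges locally smoothly to a
Willmore graph over $\{x>0\}$, which is complete in $\HH^3$. Since $a$ is invariant under dilation, $a\ge\delta$ at the
point $(1,0,0)$ of the limit. If $\Aring$ vanished identically there, then so would $a$, by the Codazzi equation. Hence
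the limit has positive energy.
\end{proof}

\end{document}
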